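\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Complete commuting families and a B\'ezout theorem]
{Complete commuting families in skew fields and a quantum B\'ezout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the commuting families attached by Enriquez and Rubtsov to an Ore domain are algebraically independent. This is the degree one case of a B\'ezout theorem: separated equations parametrized by a variety of degree $d$ embed its function field in $d\times d$ matrices. No embedding in a skew field has to be assumed if the tensor power of the domain is Noetherian. When this tensor power is an Ore domain, we determine the centralizer of the family in its fraction field. For noncommutative surfaces, it is a field, algebraic over the family. For free algebras, we show that independence can fail.
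\end{abstract}

\maketitle

\subsection*{Introduction}

In \cite{ER}, Enriquez and Rubtsov attached a commuting family to linearly independent elements $f_0,\ldots,f_n$ of an algebra $A$ such that $A^{\otimes n}$ embeds in a skew field $F$. Write $a^{(j)}$ for the copy of $a\in A$ in the $j$th factor, and set
$$
[a_1,\ldots,a_n]=\sum_{\sigma\in{\mathfrak S}_n}\epsilon(\sigma)\,a_1^{(\sigma(1))}\cdots a_n^{(\sigma(n))},
\qquad \Delta_i=[f_0,\ldots,\check f_i,\ldots,f_n].
$$
Theorem 1.1 of \cite{ER} says that the elements $H_i=\Delta_0^{-1}\Delta_i$ commute. The $x_i=(-1)^iH_i$ solve the separated equations $f_0^{(j)}+\sum_i f_i^{(j)}x_i=0$, and when $A$ quantizes a surface, they quantize Beauville's fibration.

Babelon and Talon gave an independent proof in \cite{BT}. Later, the authors of \cite{CF,CFR} derived the theorem from the inversion of Manin matrices, which works over any ring where the matrix of coefficients is invertible. For matrix algebras, with $\Delta_0$ invertible, commutativity goes back to Atkinson \cite{At}. Nonlinear separated equations were treated in the Poisson setting in \cite{Sh}.

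These quantum results concern linear equations, and they assert commutativity only. An integrable system should also be independent and complete. In examples, one can study these properties through symbols, but we know of no general result.

In this paper, we prove that the $H_i$ are algebraically independent whenever $A$ is an Ore domain, and we remove the hypothesis on $F$ when $A^{\otimes n}$ is Noetherian (Theorem \ref{thm:lin}). We deduce this from a B\'ezout theorem (Theorem \ref{thm:bez}), which extends the construction to separated equations with arbitrary algebraic dependence on the unknowns. The only assumption on the coefficients is their linear independence.

In Section \ref{sect:cent}, we assume that $A^{\otimes n}$ is an Ore domain and compute the centralizer of the $H_i$ in its fraction field (Theorem \ref{thm:cent}). For a noncommutative surface, it follows that there is no further independent integral. In Section \ref{sect:curve}, we show that the differential operators of \cite{ER} generate a maximal commutative subfield.

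Finally, in Appendix \ref{app}, we show that the Ore condition on $A$ cannot be dropped: under the hypotheses of \cite{ER} alone, independence fails for every $n\geq2$.

\section{Independent commuting families}

We work over an algebraically closed field $\kk$. All rings are $\kk$-algebras with unit, and $\otimes$ means $\otimes_\kk$. Unless a side is specified, ``Ore'' and ``Noetherian'' refer to the left.

\begin{thm}\label{thm:lin}
Let $A$ be an Ore domain. Assume either that
\begin{itemize}
\item[(a)] $F$ is a skew field containing $A^{\otimes n}$, or that
\item[(b)] $A^{\otimes n}$ is Noetherian; it then has a simple Artinian ring of fractions, which we call $F$.
\end{itemize}
Let $f_0,\ldots,f_n\in A$ be linearly independent. Then $\Delta_0$ is invertible in $F$, and $x_i\mapsto(-1)^iH_i$ defines an embedding of the field $\kk(x_1,\ldots,x_n)$ in $F$. So the $H_i$ commute and are algebraically independent.
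\end{thm}

In (b), we do not assume that $A^{\otimes n}$ is a domain. (Tensor products of skew fields over $\kk$ can have zero divisors, see \cite{RS}.)

We now describe the nonlinear version. Let $F$ be a simple Artinian algebra, and let $D_1,\ldots,D_n$ be pairwise commuting skew subfields of $F$, with centres $Z_1,\ldots,Z_n$. Assume that
\begin{equation}\label{star}
\text{each nonzero element of $Z_1\otimes\cdots\otimes Z_n$ becomes invertible in $F$.}
\end{equation}
Let $K$ be a finitely generated field extension of $\kk$, of transcendence degree $\leq n$. For $j=1,\ldots,n$, let
$$
L_j=\sum_i f_{ij}\otimes u_{ij}\in D_j\otimes K,
$$
where the $(f_{ij})_i$ are linearly independent over $\kk$ and the $(u_{ij})_i$ are not all zero. By blowing up, we find a projective variety $X$ with function field $K$, on which the sheaves $\cL_j=\sum_i\cO_Xu_{ij}\subset K$ are invertible. Let $d=(\cL_1\cdots\cL_n)$ be their intersection number; it is zero if $\dim X<n$.

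\begin{thm}\label{thm:bez}
The left $F$-module
$$
N=(F\otimes K)\Big/\sum_{j=1}^n(F\otimes K)L_j
$$
is free of rank $d$.
\end{thm}

\subsection{Two lemmas}

Let $D$ be a skew field with centre $Z$. The first lemma is standard.

\begin{lemma}\label{lem:std}
(i) If $S$ is a commutative domain, then $D\otimes S$ is a left and right Ore domain.

(ii) For any algebra $S$, each nonzero two-sided ideal of $D\otimes S$ contains a nonzero element of $Z\otimes S$.
\end{lemma}

{\em Proof.} (i) We may assume that $S$ is finitely generated. By the Nullstellensatz, two nonzero elements of $D\otimes S$ both have nonzero image in $D$ under some morphism $S\to\kk$. So $D\otimes S$ is a domain. It is Noetherian on both sides, hence Ore.

(ii) Take a nonzero element $\sum_{i=1}^r a_i\otimes s_i$ of the ideal with $r$ minimal. We may assume that $a_1=1$. Its commutators with $D\otimes1$ are shorter, so they vanish. The $s_i$ are linearly independent, so $a_i\in Z$.
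\hfill\qed\medskip

If $S$ is commutative, we call $L\in D\otimes S$ {\em unimodular} if its coefficients in a $\kk$-basis of $D$ generate the unit ideal of $S$. The proof of the next lemma combines the fibrewise criterion of flatness with the usual argument on the torsion of a Noetherian bimodule (see \cite{GW}).

\begin{lemma}\label{lem:flat}
Let $S$ be commutative and let $L\in D\otimes S$ be unimodular. Let $R$ be a ring and let $P$ be an $(R,D\otimes S)$-bimodule, Noetherian over $R$ and flat over $Z\otimes S$. Then $L$ acts injectively on $P$, and $P/PL$ is flat over $S$.
\end{lemma}

{\em Proof.} The module $P$ is flat over $S$. We will show that $L$ acts injectively on $P/PI$ for every ideal $I$ of $S$. The case $I=0$ gives the first assertion. Then $\operatorname{Tor}_1^S(P/PL,S/I)$ is the kernel of $L$ on $P/PI$, so the second assertion follows as well.

Assume first that $I$ is prime, and set $\bar S=S/I$. Let $\Theta$ be the torsion submodule of $P/PI$ over the right Ore domain $D\otimes\bar S$. It is a sub-bimodule, finitely generated over $R$. By the Ore condition, one nonzero element of $D\otimes\bar S$ kills all the generators, and so kills $\Theta$. The right annihilator of $\Theta$ is thus a nonzero two-sided ideal, and it contains a nonzero element of $Z\otimes\bar S$. But $P/PI$ is flat, hence torsion-free, over the domain $Z\otimes\bar S$. So $\Theta=0$. Since $L$ has nonzero image in $D\otimes\bar S$, it acts injectively.

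Now assume that the claim fails for some $I$, chosen with $PI$ maximal. We may replace $I$ by $\{s\in S\mid Ps\subset PI\}$. This ideal is proper and not prime, so there are $a,b\notin I$ with $ab\in I$. Set $I'=\{s\mid as\in I\}$ and $I''=I+Sa$. Flatness gives an exact sequence of bimodules
$$
0\to P/PI'\stackrel{a}{\longrightarrow}P/PI\to P/PI''\to0 .
$$
As $b\in I'$ and $a\in I''$, both $PI'$ and $PI''$ strictly contain $PI$. So $L$ is injective on the two outer terms, hence on $P/PI$, a contradiction.
\hfill\qed\medskip

We will also use the Krull dimension of Noetherian modules, which Resco applied to rings of the form $F\otimes K$ in \cite{Re}. We need the following facts (\cite{GW}, Chapter 15). The zero module has dimension $-1$, and dimension $\leq0$ means Artinian. The dimension does not increase when one passes to quotients, finite direct sums, central localizations, or a larger ring of operators. The ring $F[y_1,\ldots,y_r]$ has dimension $r$. Lastly, the cokernel of an injective endomorphism of a nonzero module has strictly smaller dimension.

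\subsection{Proof of Theorem \ref{thm:bez}}

Let $\operatorname{Spec}B$ be a nonempty affine open subset of $X$ on which each $\cL_j$ has a generator $u_j$. Since the $(f_{ij})_i$ are linearly independent, $L'_j=L_ju_j^{-1}$ is a unimodular element of $D_j\otimes B$. For $0\leq j\leq n$, set
$$
R=F\otimes B,\quad N_j=R/(RL'_1+\cdots+RL'_j),\quad S_j=Z_{j+1}\otimes\cdots\otimes Z_n\otimes B .
$$
The ring $R$ is Noetherian. By (\ref{star}), $F$ is a right vector space over the fraction field of $Z_1\otimes\cdots\otimes Z_n$, so $N_0$ is a flat right $S_0$-module. The image of $D_j\otimes S_j$ in $R$ commutes with $L'_1,\ldots,L'_{j-1}$, so $N_{j-1}$ is an $(R,D_j\otimes S_j)$-bimodule. Moreover, $S_{j-1}=Z_j\otimes S_j$. Lemma \ref{lem:flat} therefore shows, by induction on $j$, that right multiplication by $L'_j$ is injective on $N_{j-1}$, and that $N_j$ is flat over $S_j$.

By Noether normalization, $R$ has Krull dimension $\leq n$. So the $R$-module $N_n$ is Artinian. It is also flat over $S_n=B$, so each nonzero $b\in B$ acts on it injectively, hence bijectively. Therefore
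$$
N_n=N_n\otimes_BK=N .
$$
Since $(L'_1,\ldots,L'_n)$ is a regular sequence of commuting endomorphisms of the left module $R$, its Koszul complex is a resolution of $N$.

Let us glue these resolutions. For $J\subset\{1,\ldots,n\}$, set $\cL_J=\bigotimes_{j\in J}\cL_j$, and let $\cC_p=\bigoplus_{|J|=p}F\otimes\cL_J^{-1}$. Right multiplication by the $L_j$ defines Koszul differentials, and we get a complex of sheaves of left $F$-modules
\begin{equation}\label{koszul}
0\to\cC_n\to\cdots\to\cC_0\to\underline N\to0,
\end{equation}
where $\underline N$ is the constant sheaf. We have just shown that it is exact on a basis of open sets.

As $X$ is irreducible, $\underline N$ is flasque, so its cohomology is $N$, in degree $0$. On the other hand, $H^i(X,F\otimes\cL_J^{-1})=F\otimes H^i(X,\cL_J^{-1})$ has finite length over $F$. So $N$ has finite length, and
$$
\operatorname{length}(N)=\operatorname{length}(F)\sum_J(-1)^{|J|}\chi(X,\cL_J^{-1}) .
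$$
The last sum is the Snapper--Kleiman formula for $d$ (\cite{Ko}, Section VI.2). Since $F$ is simple Artinian, $N\simeq F^d$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:lin}}

Let $D$ be the fraction field of $A$, with centre $Z$. Then $D^{\otimes n}$ is the Ore localization of $A^{\otimes n}$ at the nonzero pure tensors. In case (a), it therefore embeds in $F$. In case (b), it is Noetherian. By repeated use of Lemma \ref{lem:std}, each of its nonzero ideals contains a nonzero element of the domain $Z^{\otimes n}$, so it is prime. By Goldie's theorem, it has a simple Artinian ring of fractions $F$, which is also that of $A^{\otimes n}$. Its nonzero central elements are regular, so they are invertible in $F$. In both cases, the copies $D_j=D^{(j)}$ satisfy (\ref{star}).

Let us show that $\Delta_0$ is invertible. Take $X=\PP^{n-1}$, with coordinates $(y_1:\cdots:y_n)$, and the equations $\sum_{i=1}^nf_i^{(j)}\otimes y_i/y_n$. Then $N=0$ in (\ref{koszul}). Twist this complex by $\cO(1)$. For $2\leq p\leq n$, the sheaf $\cO(1-p)$ has no cohomology, so $H^0(\cC_1(1))\to H^0(\cC_0(1))$ is bijective. This means that the matrix $(f_i^{(j)})_{1\leq j,i\leq n}$ is invertible. Let $g_{il}\in F$ satisfy $\sum_if_i^{(j)}g_{il}=\delta_{jl}$. We now use an argument from the theory of Manin matrices (cf.\ \cite{CFR}). Summing over $i_n$, then over $i_{n-1}$, and so on, we find
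$$
\sum_{i_1,\ldots,i_n=1}^n[f_{i_1},\ldots,f_{i_n}]\,g_{i_nn}\cdots g_{i_11}=1 .
$$
Each bracket is $0$ or $\pm\Delta_0$. So $\Delta_0$ has a right inverse, and it is invertible because $F$ is Artinian.

Now take $K=\kk(x_1,\ldots,x_n)$, $L=f_0+\sum_if_ix_i$ and $L_j=L^{(j)}$. Then we may take $X=\PP^n$, and $d=1$. We have Cramer's relation
\begin{equation}\label{cramer}
\Delta_0x_i-(-1)^i\Delta_i=[f_1,\ldots,f_{i-1},L,f_{i+1},\ldots,f_n]\in\sum_jF[x_1,\ldots,x_n]L^{(j)},
\end{equation}
since the factors of each term of the bracket commute. So if $v\in N$ is the class of $1$, then $x_iv=(-1)^iH_iv$. The module $Fv$ is thus stable under $\kk[x_1,\ldots,x_n]$. Nonzero polynomials act on it injectively, hence bijectively, so $Fv$ is stable under $K$ and $Fv=N$. Comparing lengths, we see that $v$ is a basis of $N$. The rule $\kappa v=\rho(\kappa)v$ now defines a morphism $\rho:K\to F$ with $\rho(x_i)=(-1)^iH_i$.
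\hfill\qed

\begin{remark}
After its first paragraph, this proof only uses (\ref{star}) and the linear independence of $f_0^{(j)},\ldots,f_n^{(j)}$ in $D_j$. So it applies to $n$ unrelated families $(f_{ij})_i$, as in Corollary 1.1 of \cite{ER}, with no assumption on the minors.
\end{remark}

\subsection{Nonlinear separated equations}

We keep the notation of Theorem \ref{thm:bez}. A {\em solution of size $e$} is a morphism $\rho:K\to M_e(F)$, together with a row vector $v$ such that $v\rho(K)$ spans the left module $F^e$ and
$$
\sum_if_{ij}\,v\,\rho(u_{ij})=0\qquad(j=1,\ldots,n).
$$

\begin{cor}
(i) Every solution has size $\leq d$. If $d>0$, there is a solution of size $d$, and it is unique up to the action of $GL_d(F)$.

(ii) Let $F$ be a skew field. Then $d>0$ if and only if there are a skew field $F'\supset F$ and an embedding $\tau:K\to F'$, such that $\sum_if_{ij}\tau(u_{ij})=0$ for all $j$.
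\end{cor}

{\em Proof.} (i) A solution is the same as a quotient of the $F\otimes K$-module $N$, equipped with a basis over $F$.

(ii) Given $\tau$, the map $a\otimes\kappa\mapsto a\tau(\kappa)$ factors through $N$, so $d>0$. Conversely, if $d>0$, then $N$ is an $(F,K)$-bimodule generated by the class $v\neq0$ of $1$. Schofield proved (\cite{Sc}, Chapter 13) that for any such bimodule over two skew fields, the ring generated by $F$ and $K$, with relations $\sum a_i\kappa_i=0$ whenever $\sum a_iv\kappa_i=0$, is a free ideal ring. It therefore has a skew field of fractions $F'$.
\hfill\qed\medskip

For example, assume that $\dim X=n$ and that the $u_{ij}=u_i$ are the coordinates of a projective embedding of $X$. Then $d$ is the degree of $X$, and the families of \cite{ER} correspond to linear spaces.

The first new case is the quadric. In the situation of Theorem \ref{thm:lin}, take $n=2$ and $L=f_0+f_1x+f_2y+f_3xy$, with $f_0,\ldots,f_3$ linearly independent. Write $[ab]$ for $[f_a,f_b]$. The brackets $[L,f_2+f_3x]$, $[L,f_3]$ and $[L,f_2]$ vanish in $N$. They express $x^2$, $y$ and $xy$ in terms of $1$ and $x$, so $(1,x)$ spans $N$, and it is a basis since $d=2$. Hence the matrices
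$$
[13]^{-1}\begin{pmatrix}0&[13]\\ -[02]&-[03]-[12]\end{pmatrix}
\quad\text{and}\quad
[23]^{-1}\begin{pmatrix}-[03]&-[13]\\ {}[02]&[12]\end{pmatrix}
$$
commute and are algebraically independent.

\section{Centralizers of commuting families}\label{sect:cent}

\subsection{Reduction to one tensor factor}

Assume that $A$ and $A^{\otimes n}$ are Ore domains, with fraction fields $D$ and $F$. Replacing each $f_i$ by $f_n^{-1}f_i\in D$ does not change the $H_i$, so we assume that $f_n=1$.

Let $x'=(x_1,\ldots,x_{n-1})$ and $x=(x',x_n)$ be central variables, and let $\wt D$ be the fraction field of $D[x']$. Set
$$
\ell=f_0+f_1x_1+\cdots+f_{n-1}x_{n-1},\qquad E=\{e\in\wt D\mid e\ell=\ell e\}.
$$
The value of $\ell$ at any point of $\kk^{n-1}$ lies in $D\setminus\kk$, so it is transcendental over $\kk$. Hence $\ell$ is transcendental over $\kk(x')$. Sending $x_n$ to $-\ell$, we identify $K=\kk(x)$ with a central subfield of the skew field $E$.

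\begin{thm}\label{thm:cent}
Let $\cE=E\otimes_K\cdots\otimes_KE$ ($n$ factors). The embedding $\rho:K\to F$ of Theorem \ref{thm:lin} extends to an algebra morphism $\iota:\cE\to F$, such that the centralizer of $H_1,\ldots,H_n$ in $F$ is
$$
C=\{\iota(e)^{-1}\iota(e')\mid e,e'\in\cE,\ \iota(e)\neq0\}.
$$
So $C$ is generated by $n$ commuting copies of $E$. In particular, $\kk(H_1,\ldots,H_n)$ is a maximal commutative subfield of $F$ if and only if $E=K$.
\end{thm}

{\em Proof.} Set $T=D^{\otimes n}$ and $D_K=D\otimes K$. For left $D_K$-modules $P_1,\ldots,P_n$, define the $F\otimes K$-module
$$
\Phi(P_1,\ldots,P_n)=F\otimes_T(P_1\otimes_K\cdots\otimes_KP_n).
$$
Since $F$ is an Ore localization of $T$, the functor $\Phi$ is exact in each variable. It also commutes with direct sums. Set $L=x_n+\ell\in D[x]$ and $M=D_K/D_KL$. By the proof of Theorem \ref{thm:lin}, $\Phi(M,\ldots,M)=N$ identifies with $F$, on which $\kappa\in K$ acts as right multiplication by $\rho(\kappa)$.

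\medskip\noindent{\em Step 1. If $0\neq P\subset M$, then $\Phi(M,\ldots,M/P,\ldots,M)=0$.}

By symmetry, we may put $M/P$ in the first place. Clearing denominators and reducing modulo $L$, we see that $P$ contains the class of a nonzero $p\in D[x']$. So $\Phi(M/P,D_K,\ldots,D_K)$ is a quotient of a central localization of $F[x]/(F[x]L^{(1)}+F[x]p^{(1)})$. As an $F[x']$-module, the latter is a quotient of $F[x']/F[x']p^{(1)}$. Therefore $\Phi(M/P,D_K,\ldots,D_K)$ has Krull dimension $\leq n-2$.

Now replace the $n-1$ arguments $D_K$ by $M$, one at a time. Since $0\to D_K\to D_K\to M\to0$ is exact, we pass each time to the cokernel of an injective endomorphism. So the final module is zero.

\medskip\noindent{\em Step 2. Construction of $\iota$.}

Let $D_K$ act on $\wt D$ by $(a\otimes\kappa)m=am\kappa$. The element $L$ kills $1$, and the resulting map $M\to\wt D$ is injective, because it is injective on $D[x']$. Set $M^+=\sum_{e\in E}Me\subset\wt D$. This is a $(D_K,E)$-bimodule, and as a left module it is a sum of copies of $M$.

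Let $P$ be a nonzero $D_K$-submodule of $M^+$. By the Ore condition in $D[x']$, we have $P\cap Me\neq0$ for each $e\neq0$. So $M^+/P$ is a sum of proper quotients of $M$, and Step 1 gives $\Phi(M^+,\ldots,M^+/P,\ldots,M^+)=0$. By exactness, it follows that
\begin{equation}\label{iso}
\Phi(P_1,\ldots,P_n)\to\Phi(M^+,\ldots,M^+)
\end{equation}
is bijective for any nonzero submodules $P_1,\ldots,P_n$ of $M^+$.

Taking $P_j=M$, we identify $\Phi(M^+,\ldots,M^+)$ with $F$. Set $W=M^+\otimes_K\cdots\otimes_KM^+$. We get a $T\otimes K$-linear map $\pi:W\to F$, with $\pi(1\otimes\cdots\otimes1)=1$. Taking $P_j=D_Kp_j$ in (\ref{iso}), we also get
\begin{equation}\label{pure}
\pi(p_1\otimes\cdots\otimes p_n)\neq0\quad\text{if all the $p_j$ are nonzero.}
\end{equation}

The algebra $\cE$ acts on $W$ from the right. So it acts on $F=F\otimes_TW$ by $F\otimes K$-linear maps. Such maps are the right multiplications by elements of the centralizer $C$. This defines a morphism $\iota:\cE\to C$ extending $\rho$, with $\pi(we)=\pi(w)\iota(e)$.

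\medskip\noindent{\em Step 3. Each $c\in C$ has the form $\iota(e)^{-1}\iota(e')$.}

Write $c=t^{-1}t'$ with $t,t'\in T$. Since $\pi(W)\supset T$, there are $w,w'\in W$ with
\begin{equation}\label{frac}
\pi(w)c=\pi(w'),\qquad\pi(w)\neq0 .
\end{equation}
Choose a basis $(m_a)$ of the right $E$-vector space $M^+$. Write $w=\sum_\alpha m_\alpha e_\alpha$ and $w'=\sum_\alpha m_\alpha e'_\alpha$, where $m_\alpha=m_{\alpha_1}\otimes\cdots\otimes m_{\alpha_n}$ and $e_\alpha,e'_\alpha\in\cE$. Since $\pi(w)\neq0$, we can fix $\alpha$ with $\iota(e_\alpha)\neq0$.

When $x_n$ acts as right multiplication by $-\ell$, $\wt D$ is a simple $\wt D[x_n]$-module, whose endomorphisms are the right multiplications by $E$. By Jacobson's density theorem, there is $r_j\in\wt D[x_n]$ such that $p_j=r_jm_{\alpha_j}\neq0$, and $r_jm_a=0$ for the finitely many other $m_a$ occurring in $w$ or $w'$. After multiplying by a common left denominator, we have $r_j\in D[x]$.

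The action of $T\otimes K$ on $F$ commutes with right multiplication by $c$. Applying $r_1\otimes\cdots\otimes r_n$ to (\ref{frac}), we get
$$
\pi(p_1\otimes\cdots\otimes p_n)\,\iota(e_\alpha)\,c=\pi(p_1\otimes\cdots\otimes p_n)\,\iota(e'_\alpha).
$$
Then (\ref{pure}) gives $c=\iota(e_\alpha)^{-1}\iota(e'_\alpha)$.

The last assertions follow because $\iota$ is injective on each copy of the skew field $E$.
\hfill\qed

\subsection{Noncommutative surfaces}

\begin{cor}\label{cor:surf}
Let $A$ be a finitely generated algebra of Gelfand--Kirillov dimension $2$, satisfying no polynomial identity, and such that $A^{\otimes n}$ is a domain. For any linearly independent $f_0,\ldots,f_n\in A$, the centralizer of the $H_i$ in the fraction field of $A^{\otimes n}$ is a commutative field, algebraic over $\kk(H_1,\ldots,H_n)$.
\end{cor}

{\em Proof.} Domains of finite Gelfand--Kirillov dimension are Ore, so Theorem \ref{thm:cent} applies. It suffices to show that $E$ is commutative and algebraic over $K$.

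Let $\Omega$ be an algebraic closure of $\kk(x')$. By Lemma \ref{lem:std}, $A\otimes\Omega$ is a domain. Over $\Omega$, it is finitely generated of dimension $2$, and it satisfies no polynomial identity. Two facts are known about the fraction field $Q$ of such a domain. Its centre is $\Omega$ (\cite{SZ}). A division subalgebra over which $Q$ has infinite left dimension is commutative, of transcendence degree $\leq1$ (\cite{Be}, Theorem 1.4).

Since $\ell$ is transcendental over the centre, $Q$ has infinite dimension over the centralizer of $\ell$ (\cite{La}, Theorem 15.4). This centralizer is therefore commutative and algebraic over $\Omega(\ell)$, hence over $K$. It contains $E$.
\hfill\qed

\section{The case of differential operators on a curve}\label{sect:curve}

Assume that $\operatorname{char}\kk=0$. Let $\Sigma$ be a smooth irreducible affine curve, and let $A$ be its algebra of differential operators. Then $F$ is the fraction field of the algebra of differential operators on $\Sigma^n$. Up to transposition, the commuting operators of Section 4 of \cite{ER} come from families of the following type.

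\begin{prop}
Let $n\geq2$. Let $f_0$ be a rational differential operator on $\Sigma$ of order $m\geq1$, and let $f_1,\ldots,f_n$ be linearly independent rational functions. Then $\kk(H_1,\ldots,H_n)$ is a maximal commutative subfield of $F$.
\end{prop}

{\em Proof.} Normalize $f_n=1$, and shrink $\Sigma$ so that all the $f_i$ lie in $A$. We must show that each $e\in E$ lies in $K$. Set $A'=A\otimes\kk(x')$. The $A'$-module $(A'+A'e)/A'$ is cyclic and torsion, hence holonomic, so its endomorphism algebra is finite-dimensional over $\kk(x')$. Right multiplication by $\ell$ is such an endomorphism. So $e\kappa\in A[x']$ for some nonzero $\kappa\in\kk[x',\ell]$, and we may assume that $0\neq e\in A[x']$.

Filter $A[x']$ by the order of operators, giving weight $m$ to each $x_i$. Symbols are homogeneous elements of the Poisson algebra $\kk(\Sigma)[\xi,x']$, where $\xi$ is the symbol of a nonzero vector field $\partial$. The symbol of $\ell$ is $\sigma=a\xi^m+\varphi$, where $a\in\kk(\Sigma)^\times$ and $\varphi=\sum_{i=1}^{n-1}f_ix_i$. By homogeneity, the symbol of $e$ has the form $s=\xi^rg$, with $0\leq r<m$ and $g\in\kk(\Sigma)[\sigma,x']$. We have $\{\sigma,s\}=0$.

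On $\kk(\Sigma)[\sigma,x']$, the map $\{\sigma,-\}$ applies $\partial$ to the coefficients and multiplies by $ma\xi^{m-1}$. So its kernel is $\kk[\sigma,x']$, and
$$
s^m=a^{-r}(\sigma-\varphi)^rg^m\in\kk[\sigma,x'].
$$
Since $f_1$ is not constant, $\varphi$ is transcendental over $\kk(x')$, so this nonzero polynomial cannot vanish at $\sigma=\varphi$. Hence $r=0$, and $s=g\in\kk[\sigma,x']$. Then $e-g(\ell,x')$ commutes with $\ell$ and has smaller weight than $e$. By induction, $e\in\kk[\ell,x']$.
\hfill\qed

\begin{remark}
The algebraic extension in Corollary \ref{cor:surf} can be nontrivial. Take $\Sigma=\kk^\times$, $\partial=d/dz$, $n=2$ and $(f_0,f_1,f_2)=(\partial^2-2z^{-2},2\partial,1)$. With $\nabla=\partial+x_1$, we have $\ell=\nabla^2-2z^{-2}-x_1^2$. As in the classical example of Burchnall and Chaundy, $\ell$ commutes with $\nabla^3-3z^{-2}\nabla+3z^{-3}$. This operator has odd order, so it does not lie in $K$.
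\end{remark}

\appendix
\section{Dependent families for free algebras}\label{app}

In this appendix, we assume that $\operatorname{char}\kk\neq2$.

\begin{thm}
Let $n\geq2$, and let $A$ be the free algebra on $f_0,\ldots,f_n$. There is an embedding of $A^{\otimes n}$ in a skew field, for which $H_1,\ldots,H_n$ are algebraically dependent. If $n=2$, one can have $H_2=H_1^2$. If $n\geq3$, the $H_i$ can generate a field of transcendence degree $\leq2$.
\end{thm}

{\em Proof.} Let $Z\supset\kk$ be a field, and let $Q_1,\ldots,Q_n$ be finite-dimensional central $Z$-algebras such that $Q=Q_1\otimes_Z\cdots\otimes_ZQ_n$ is a skew field. For each $j$, let $g_{0j},\ldots,g_{nj}\in Q_j$ be linearly independent over $Z$. We first construct an embedding of $A^{\otimes n}$ from these data.

Let $(e_{j\alpha})_\alpha$ be a $Z$-basis of $Q_j$, and let $U_j$ be the free $Z$-algebra on variables $(\xi_{j\alpha})_\alpha$. Set $w_j=\sum_\alpha e_{j\alpha}\otimes\xi_{j\alpha}$. We claim that the graded morphism
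$$
Z\otimes A\to Q_j\otimes_ZU_j,\qquad f_i\mapsto w_jg_{ij},
$$
is injective. If $\sum c_{i_1\ldots i_m}f_{i_1}\cdots f_{i_m}$ is in its kernel, then comparing coefficients of monomials in the $\xi_{j\alpha}$ gives
$$
\sum c_{i_1\ldots i_m}\,y_1g_{i_1j}\cdots y_mg_{i_mj}=0\quad\text{for all }y_1,\ldots,y_m\in Q_j .
$$
Since $Q_j\otimes_ZQ_j^{\rm op}\simeq\operatorname{End}_Z(Q_j)$, an identity $\sum_ia_iyg_{ij}=0$ in $y$ forces $a_i=0$ for all $i$. So the $c_{i_1\ldots i_m}$ vanish, by induction on $m$.

Taking the tensor product over $Z$, we embed $A^{\otimes n}$ in $Q\otimes_ZU_1\otimes_Z\cdots\otimes_ZU_n$. This ring lies in the group ring $Q[G]$, where $G$ is a product of free groups. As $G$ can be ordered, $Q[G]$ lies in a skew field, by the Malcev--Neumann theorem (\cite{La}, Section 14).

The image of $\Delta_i$ is $w_1\cdots w_n\delta_i$, where $\delta_i\in Q$ is the corresponding minor of $(g_{ij})$. Therefore $H_i=\delta_0^{-1}\delta_i\in Q$. These elements commute, by \cite{ER}.

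\medskip\noindent{\em The case $n\geq3$.} Let $Z=\kk(s,t)$. Choose distinct primes $p_j>n$, different from $\operatorname{char}\kk$. Let $Q_j$ be generated over $Z$ by $u,v$, with $u^{p_j}=s$, $v^{p_j}=t$ and $uv=\zeta_jvu$, where $\zeta_j\in\kk^\times$ has order $p_j$. This is the fraction field of a quantum plane, and it has dimension $p_j^2>n$ over its centre $Z$. The degrees are coprime, so $Q$ is a skew field. The $H_i$ are algebraic over $\kk(s,t)$, which proves the assertion.

\medskip\noindent{\em The case $n=2$.} Let $Z=\kk(a,b,c_1,c_2)$, and let $Q_j$ be the quaternion algebra with relations
$$
u_j^2=a+2c_j,\qquad v_j^2=b+c_j^2,\qquad u_jv_j=-v_ju_j .
$$
Let us check that $Q$ is a skew field. Let $\Lambda$ be its $\kk[a,b,c_1,c_2]$-subalgebra generated by the $u_j,v_j$. The element $u_1$ is regular, $u_1\Lambda=\Lambda u_1$ and $\bigcap_ru_1^r\Lambda=0$. So it is enough to show that $\Lambda/u_1\Lambda$ is a domain. This ring is an order in the quaternion algebra over $\kk(v_1,c_1,c_2)$ with parameters
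$$
\alpha=2(c_2-c_1),\qquad\beta=v_1^2-c_1^2+c_2^2 .
$$
The polynomial $\beta$ is irreducible. Having odd degree, $\alpha$ is not a square in the fraction field of the graded domain $\kk[v_1,c_1,c_2]/(\beta)$. So nonzero norms $p^2-\alpha q^2$ have even $\beta$-adic valuation. Hence $\beta$ is not a norm, and this quaternion algebra is a skew field.

Take $(g_{0j},g_{1j},g_{2j})=(v_j+c_j,u_j,1)$. For $\theta$ in an algebraic closure $\bar Z$ of $Z$, the determinant of $\sum_ig_{ij}\theta^i$ in $Q_j\otimes_Z\bar Z\simeq M_2(\bar Z)$ is
$$
(\theta^2+c_j)^2-(a+2c_j)\theta^2-(b+c_j^2)=\theta^4-a\theta^2-b .
$$
It does not depend on $j$. Let $\theta$ be a root, let $y_j\in\bar Z^2$ be a nonzero vector killed by $\sum_ig_{ij}\theta^i$, and set $y=y_1\otimes y_2$. Cramer's relation (\ref{cramer}), written for $(g_{ij})$, gives $H_1y=-\theta y$ and $H_2y=\theta^2y$. So $H_2-H_1^2$ is not invertible in the skew field $Q$, and it is zero.
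\hfill\qed

\end{document}
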